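# Bilateral trade against arbitrary pricing policies: optimal regret from accept/reject feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly posts prices to a seller and a buyer, never subsidizes a trade, and observes only acceptances. We show that the broker can compete with any $N$ context-dependent pricing policies, with no assumption on valuations or contexts. The regret is $O(T^{2/3}\ln^{1/3}N)$ for trading volume and $O(T^{3/4}\ln^{1/4}N)$ for gain from trade. For large $N$, both rates are optimal up to constants.

When valuations have densities at most $M$, our method replaces the polynomial dependence on $M$ in the known bounds by a logarithmic one. In particular, the original problem with independent valuations has minimax regret $\Theta(\min\{T,T^{2/3}\ln^{1/3}M\})$. We also characterize the policy classes that are learnable for volume. Finally, we determine the minimax regret $\Theta(\ln(MT))$ of the brokerage problem of Cesari and Colomboni, and obtain polylogarithmic regret for its contextual version.

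## 1. Introduction

### 1.1 Model

In round $t=1,\dots,T$, an environment chooses a context $x_t$ and valuations $S_t,B_t\in[0,1]$. It may randomize and react to earlier rounds. The broker sees $x_t$ and posts a seller price $P_t$ and a buyer price $Q_t$ with $0\le P_t\le Q_t\le1$. This constraint is *per-round budget balance*.

The trade indicator is
$$Z_t(p,q)=\mathbf 1\{S_t\le p,\ q\le B_t\}.$$
The reward $r_t(p,q)$ is either the *volume* $Z_t(p,q)$ or the *gain from trade* $(B_t-S_t)Z_t(p,q)$. Write $r_t(p)=r_t(p,p)$, and note that $r_t(p,q)\le r_t(p)$ for $p\le q$.

*One-bit feedback* reveals $Z_t(P_t,Q_t)$. *Two-bit feedback* reveals $\mathbf 1\{S_t\le P_t\}$ and $\mathbf 1\{Q_t\le B_t\}$. *Full feedback* reveals $(S_t,B_t)$. A broker uses *one price* if always $P_t=Q_t$.

A policy maps contexts to $[0,1]$. The regret against a class $\Pi$ of policies is
$$R_T(\Pi)=\sup_{\pi\in\Pi}\mathbb E\sum_{t=1}^T\big[r_t(\pi(x_t))-r_t(P_t,Q_t)\big].$$
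We write $R_T$ for the regret against all constant prices.

An environment is *$M$-smooth* if, given the past and $x_t$, both valuations have $M$-Lipschitz distribution functions. A joint density at most $M$ suffices. *Brokerage*, where two traders have no fixed roles, is the case in which $S_t$ and $B_t$ are the smaller and larger of their valuations.

Throughout, $T\ge2$, and $c,C,N_0$ denote positive absolute constants.

### 1.2 Previous results

**Gain from trade.** Cesa-Bianchi, Cesari, Colomboni, Fusco and Leonardi [2] showed that regret against all constant prices is linear in general. For i.i.d. rounds with independent $M$-smooth valuations, one price and two bits, they proved $O(M^{1/3}T^{2/3})$ and $\Omega(T^{2/3})$. Against a smooth adversary, with two prices and one bit, they proved $\widetilde O(MT^{3/4})$ and $\Omega(T^{3/4})$ [3]. Retuning their grid improves $M$ to $M^{1/4}$. All these upper bounds are vacuous for $M\ge T$, and neither lower bound depends on $M$.

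Under *global* budget balance, where only the total profit must be nonnegative, the rate against constant prices is $\widetilde\Theta(T^{3/4})$ without smoothness [5, 6].

**Contexts.** Existing contextual results [7, 8, 9, 10] assume that valuations are linear or Lipschitz functions of the context, exactly or up to noise. For arbitrary valuations and $N$ arbitrary policies, I know of no earlier bound better than polynomial in $N$, which comes from treating policies as separate arms. Rounding prices to a grid fails, because an arbitrarily small price change can destroy every trade.

**Volume.** Cesari and Colomboni [1] studied brokerage with i.i.d. traders, an $M$-Lipschitz distribution function and two bits. They proved $O(\ln(MT)\ln T)$ and $\Omega(\ln(MT))$. They posed four problems: close this gap, and treat fixed roles, non-stationary markets, and contexts.

### 1.3 New results

**Theorem 1 (main theorem).** Let $|\Pi|\le N$, where $N\ge8$. There are brokers with the following guarantees in every environment.

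- (a) For volume, with one price and two bits, $R_T(\Pi)\le6\,T^{2/3}(\ln N)^{1/3}$.
- (b) For gain, with two prices and one bit, $R_T(\Pi)\le7\,T^{3/4}(\ln N)^{1/4}$.

Both bounds are optimal for $N\ge\max\{T,N_0\}$. For each objective there is a class of at most $N$ policies on which every broker, even with two prices and two bits, has regret at least $c$ times the minimum of $T$ and the stated bound in some i.i.d. environment.

The feedback assumptions are needed. For volume with one bit, taking $S_t=B_t$ equal to one of $N$ prices forces regret $\Omega(\min\{N,T\})$. For gain with one price and two bits, regret is linear even in smooth i.i.d. environments [2].

**Theorem 2 (dependence on smoothness).** Let $M\ge40$.

- (a) For volume in $M$-smooth environments, with one price and two bits, the minimax value of $R_T$ is $\Theta(\min\{T,\ T^{2/3}(\ln M)^{1/3}\})$.
- (b) The same holds for gain in i.i.d. $M$-smooth environments with $S_t$ independent of $B_t$.
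- (c) For gain in $M$-smooth environments, with two prices and one or two bits, the minimax value lies between
$$c\min\Big\{T,\ T^{3/4}\Big(1+\frac{\ln M}{\ln T}\Big)^{1/4}\Big\}\qquad\text{and}\qquad C\,T^{3/4}(\ln M)^{1/4}.$$

Thus sublinear regret is possible whenever $M=e^{o(T)}$, whereas the earlier bounds required $M=o(T)$.

For infinite classes, let $\mathcal N(\varepsilon)$ be the larger of 8 and the sup-norm $\varepsilon$-covering number of $\Pi$. For example, linear policies with parameters in $[0,1]^d$ and contexts in the simplex have $\ln\mathcal N(\varepsilon)=O(d\ln(2/\varepsilon))$.

We also use a Littlestone-type dimension. Consider a complete binary tree whose internal nodes are labelled by context–price pairs $(x,y)$. It is *shattered* by $\Pi$ if every root-to-leaf path has a witness $\pi\in\Pi$ with $\pi(x)<y$ at its left turns and $\pi(x)>y$ at its right turns. Let $\dim\Pi$ be the supremum of the depths of shattered trees.

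**Theorem 3 (infinite classes).**

- (a) In $M$-smooth environments, the upper bounds of Theorem 1 hold with $N=\mathcal N(1/(MT))$, up to an additive 2.
- (b) In arbitrary environments, with one bit and global instead of per-round budget balance, the gain regret is $O(T^{3/4}\ln^{1/4}\mathcal N(1/(2T)))$.
- (c) Let $d=\dim\Pi\ge1$. Against oblivious environments, the upper bounds of Theorem 1 hold with $N=2(4T)^d$. Even with full feedback, the minimax volume regret is at least $c\min\{T,\sqrt{dT}\}$. The same lower bound holds for gain, with $c$ depending on $\delta$, if all policies take values in $[\delta,1-\delta]$.

In particular, a class is learnable for volume, from two bits or from full feedback, exactly when its dimension is finite.

**Theorem 4 (stationary brokerage).** Suppose all traders' valuations are i.i.d. with an $M$-Lipschitz distribution function. A one-price, two-bit broker that knows neither $M$ nor $T$ has volume regret $O(\ln(MT))$.

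This matches the lower bound $c\ln(MT)$ of [1, Theorem 4], which holds for $M\ge16$ and $T\ge C\ln M$.

**Theorem 5 (contextual brokerage).** Suppose each of the two valuations in round $t$ is $f(x_t)$ plus independent noise. Here $f\in\Pi$ is unknown and the contexts are adversarial. The noise is i.i.d. with median zero and an unknown $M$-Lipschitz distribution function. A one-price, two-bit broker has volume regret
$$4\ln\mathcal N(1/(MT))+O(\ln T\,\ln(MT)).$$
For linear policies this is $O((d+\ln T)\ln(MT))$. Conversely, for linear policies every broker has worst-case regret at least $d\ln(Mn)/32$, provided $M\ge64$ and $n=\lfloor T/d\rfloor\ge\max\{1,\ln(Mn)\}$.

Together, these theorems answer all four questions of [1].

## 2. The quantile algorithm

The upper bounds in Theorems 1–3 come from one abstract game. In round $t$, each of $N$ experts recommends a price $p_{t,i}$. The hidden loss is
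$$\ell_t=I_t+D_t:[0,1]\to[0,1],$$
where $I_t\ge0$ is nondecreasing and $D_t\ge0$ is nonincreasing. No continuity is assumed. The learner selects a point $q$ and may *probe* it. A probe returns $\hat I,\hat D\ge0$ with $\hat I+\hat D\le1$ and means $I_t(q),D_t(q)$.

The algorithm selects among $K$ quantiles of the experts' weighted recommendations. By monotonicity, the two neighbouring quantiles give an optimistic bound on each expert's loss. The weighted average of these bounds is almost exactly the learner's own loss.

Querying quantiles of a weight vector is an idea of Okoroafor, Gupta, Kleinberg and Goh [11], who used it to estimate distribution functions. The tuning of the regularizer follows [12].

Fix an integer $K\ge1$, a probing rate $\gamma\in(0,1]$, a step size $\eta>0$, and $\Lambda\ge\max\{2,\ln(N/K)\}$. Put
$$\nu=1/\Lambda,\qquad \psi(w)=-\nu^{-1}\sum_iw_i^{1-\nu}.$$
Start with $\hat L=0\in\mathbb R^N$. In each round:

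1. Let $w$ minimize $\langle\hat L,w\rangle+\psi(w)/\eta$ over the simplex.
2. Sort the experts by recommended price, and assign them consecutive subintervals of $(0,1]$ of lengths $w_i$. Cut $(0,1]$ into $K+1$ equal cells. Let $a_{ij}$ be the fraction of expert $i$'s interval lying in cell $j$. For $1\le j\le K$, let $q_j$ be the price of the expert whose interval contains $j/(K+1)$.
3. Select $q_J$, with $J$ uniform on $\{1,\dots,K\}$. Probe it with probability $\gamma$.
4. After a probe, set
$$\hat\ell_i=\frac K\gamma\big(a_{i,J}\hat D+a_{i,J+1}\hat I\big).$$
Otherwise set $\hat\ell=0$. Add $\hat\ell$ to $\hat L$.

**Lemma 6.** For a suitable $\eta$, the selected points $q^{(t)}$ satisfy, for every expert $i$,
$$\mathbb E\sum_{t=1}^T\big[\ell_t(q^{(t)})-\ell_t(p_{t,i})\big]\le\frac T{K+1}+2\sqrt{\frac{e\Lambda KT}{\gamma}}.$$

*Proof.* Fix a round, and condition on the past, the recommendations and the loss functions.

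If $a_{ij}>0$, then $q_{j-1}\le p_i\le q_j$, whenever these quantiles are defined. Since $\sum_ja_{ij}=1$, monotonicity and nonnegativity give
$$\mathbb E\hat\ell_i=\sum_{j=1}^K\big[a_{ij}D(q_j)+a_{i,j+1}I(q_j)\big]\le\ell(p_i).\tag{1}$$
Since $\sum_iw_ia_{ij}=1/(K+1)$ for every $j$,
$$\mathbb E\langle w,\hat\ell\rangle=\frac1{K+1}\sum_{j=1}^K\ell(q_j)\ge\mathbb E\,\ell(q_J)-\frac1{K+1}.\tag{2}$$
Also $a_{ij}\le\min\{1,1/(Kw_i)\}\le(Kw_i)^{-\nu}$, so $\hat\ell_i\le(K/\gamma)(Kw_i)^{-\nu}$. Hence
$$\mathbb E\sum_iw_i^{1+\nu}\hat\ell_i^2\le\frac{K^{1-\nu}}\gamma\,\mathbb E\langle w,\hat\ell\rangle\le\frac{K^{1-\nu}}\gamma.\tag{3}$$

The rest is the usual analysis of follow-the-regularized-leader. Let $\Phi(\hat L)$ be the minimum value in step 1. The minimizer $w$ has positive coordinates, so
$$\Phi(\hat L+\hat\ell)-\Phi(\hat L)=\min_v\big\{\langle\hat\ell,v\rangle+B_\psi(v,w)/\eta\big\},$$
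where $B_\psi$ is the Bregman divergence and $v$ ranges over the simplex.

Minimizing over all $v\ge0$ can only lower this value. Since $\hat\ell\ge0$, that minimizer has $v_i\le w_i$. In this range $\partial_i^2\psi\ge\frac12w_i^{-1-\nu}$. Therefore
$$\Phi(\hat L+\hat\ell)-\Phi(\hat L)\ge\langle w,\hat\ell\rangle-\eta\sum_iw_i^{1+\nu}\hat\ell_i^2.$$
Sum over rounds, using $\Phi(0)=-\Lambda N^\nu/\eta$ and $\Phi(\hat L)\le\hat L_i$. By (1)–(3), the regret is at most
$$\frac T{K+1}+\frac{\Lambda N^\nu}\eta+\frac{\eta TK^{1-\nu}}\gamma.$$
Choose $\eta$ to equalize the last two terms, and use $(N/K)^\nu\le e$. ∎

## 3. Applications to trade

We may assume $\Lambda\le T$, since otherwise the claimed upper bounds exceed $T$.

### 3.1 Upper bounds in Theorem 1

Take $\Lambda=\ln N$.

**Volume.** Set
$$D_t(p)=\mathbf 1\{S_t>p\},\qquad I_t(p)=\mathbf 1\{S_t\le p,\ B_t<p\}.$$
These functions have the required monotonicity and sum to $1-r_t(p)$. Posting $p$ reveals both. Apply Lemma 6 with $\gamma=1$ and $K=\lceil(T/\Lambda)^{1/3}\rceil$. The regret is at most $(1+2\sqrt{2e})T^{2/3}\Lambda^{1/3}$.

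**Gain.** Set
$$I_t(p)=\int_0^p(1-Z_t(u,p))\,du,\qquad D_t(p)=\int_p^1(1-Z_t(p,u))\,du.$$
As $p$ grows, both the integrand and the range of $I_t$ grow, while those of $D_t$ shrink. Moreover,
$$I_t(p)+D_t(p)=1-(p-S_t)_+\mathbf 1\{p\le B_t\}-(B_t-p)_+\mathbf 1\{S_t\le p\}=1-r_t(p).$$

To probe $q$, draw $U$ uniformly from $[0,1]$, post $(\min\{U,q\},\max\{U,q\})$, and observe the trade bit $Z$. Return
$$\hat I=\mathbf 1\{U\le q\}(1-Z),\qquad\hat D=\mathbf 1\{U>q\}(1-Z).$$
This is the estimator of [2, 4], split into its two monotone parts. When not probing, post $(q,q)$.

Probing costs at most $\gamma T$ in expectation. With $\gamma=(\Lambda/T)^{1/4}$ and $K=\lceil1/\gamma\rceil$, the regret is at most $(2+2\sqrt{2e})T^{3/4}\Lambda^{1/4}$. ∎

### 3.2 Upper bounds in Theorem 2

In an $M$-smooth environment, moving a price by $\varepsilon$ changes its expected reward by at most $2M\varepsilon$. Put $\Lambda=\ln\lceil M\rceil$ and choose $K,\gamma$ as above. As experts, use the midpoints of $N=\lceil M\rceil K$ equal subintervals of $[0,1]$. Then $\ln(N/K)=\Lambda$, and discretization costs at most $T/K$. This proves the upper bounds in (a) and (c).

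For (b), independence gives the identity from [2]
$$\mathbb Er_t(p)=\alpha(p)\,\mathbb P(B\ge p)+\beta(p)\,\mathbb P(S\le p),\tag{4}$$
where $\alpha(p)=\int_0^p\mathbb P(S\le u)\,du$ and $\beta(p)=\int_p^1\mathbb P(B\ge u)\,du$.

Post independent uniform prices $U_s$ in the first $n=\lceil T^{2/3}\rceil$ rounds. Define
$$\hat\alpha(p)=\frac1n\sum_{s\le n}\mathbf 1\{S_s\le U_s\le p\},\qquad\hat\beta(p)=\frac1n\sum_{s\le n}\mathbf 1\{p<U_s\le B_s\}.$$
By the Dvoretzky–Kiefer–Wolfowitz inequality, these estimate $\alpha$ and $\beta$ with expected uniform error $O(n^{-1/2})$.

For $t>n$, run the algorithm with the parameters of (a) on
$$I_t(p)=\frac1n\sum_{s\le n}\mathbf 1\{U_s\le p\}\big(1-\mathbf 1\{S_s\le U_s,\ p\le B_t\}\big),$$
$$D_t(p)=\frac1n\sum_{s\le n}\mathbf 1\{U_s>p\}\big(1-\mathbf 1\{U_s\le B_s,\ S_t\le p\}\big).$$
These functions have the required monotonicity, and posting $p$ reveals both. Given the first $n$ rounds, the mean of $1-I_t(p)-D_t(p)$ is (4) with $\hat\alpha,\hat\beta$ in place of $\alpha,\beta$. The additional regret is therefore $n+O(T/\sqrt n)=O(T^{2/3})$. ∎

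### 3.3 Proof of Theorem 3

**(a)** Apply Theorem 1 to a $1/(MT)$-cover. Smoothness bounds the approximation error by $2/T$ per round.

**(b)** As in [5], we first earn a profit and then spend it. Here one unit suffices.

Post the sorted pair of two independent uniform prices until the total profit reaches 1. The expected profit in round $t$ is $(B_t-S_t)_+^3/3$, and the phase earns at most 2. So the expected sum of $(B_t-S_t)_+^3$ over the phase is at most 6. By Hölder's inequality, its regret is at most $6^{1/3}T^{2/3}$.

Now let $\varepsilon=1/(2T)$. Run Theorem 1(b) on an $\varepsilon$-cover, with virtual valuations $\max\{S_t-\varepsilon,0\}$ and $\min\{B_t+\varepsilon,1\}$. To implement virtual prices $(p,q)$, post $(p+\varepsilon,q-\varepsilon)$, clipped to $[0,1]$. The real and virtual trades coincide, and the total subsidy is at most $2\varepsilon T=1$.

Each policy's real gain is at most the virtual gain of its representative in the cover. The broker's total real gain is at least its total virtual gain minus 1. This proves (b).

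**(c)** For the upper bound, assume $d<\infty$. We adapt the expert construction of [13]. Given a nonempty $V\subseteq\Pi$ and a context $x$, consider the nonempty sets $V_p=\{\pi\in V:\pi(x)=p\}$.

If $2^k$ of these sets have dimension at least $d'$, then $\dim V\ge d'+k$. Indeed, separate their prices by a depth-$k$ search tree at $x$, and append their shattered trees. In particular there are finitely many such sets. Rank them by decreasing dimension, breaking ties by price. The set of rank $\rho$ then has dimension at most $\dim V-\lfloor\log_2\rho\rfloor$.

Create an expert for each sequence of positive integers $(\rho_t)$ with $\sum_t\lfloor\log_2\rho_t\rfloor\le d$. It starts from $V=\Pi$. In round $t$ it recommends the price $p$ of rank $\rho_t$ and replaces $V$ by $V_p$. If that rank does not exist, it recommends 0 from then on.

On any fixed context sequence, every policy agrees exactly with some expert. With $z=1/(4T)$, the number of experts is at most
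$$z^{-d}\Big(\sum_{k\ge0}2^kz^k\Big)^T\le2(4T)^d.$$
Apply Section 3.1 to these experts.

For the lower bound, take a shattered tree of depth $d'=\min\{d,T\}$ and fix its finitely many witnesses. Let $\varepsilon>0$ be smaller than all their margins, and smaller than $\delta/2$ in the case of gain.

At a node $(x,y)$, present $x$ for $n=\lfloor T/d'\rfloor$ rounds. Draw the valuations independently from $\{(0,y-\varepsilon),(y+\varepsilon,1)\}$, with probabilities chosen so that the two types contribute equal expected reward. Then descend towards the type with the larger realized total reward.

The broker can serve only one type per round. The final witness serves the better type in every block. The difference of the two totals is a sum of $n$ i.i.d. bounded centred variables with variance bounded below. Its expected absolute value is therefore $\Omega(\sqrt n)$, and the total regret is $\Omega(d'\sqrt n)$. Leftover rounds use $(S,B)=(1,0)$. ∎

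## 4. The $T^{2/3}$ lower bounds

The construction hides a profitable price in one of many regions. Checking any region requires a noisy binary search, as in the estimation problem of [11].

**Proposition 7.** Let $n\ge2$ be an integer and $K=\lceil32\max\{1,(T/\ln n)^{1/3}\}\rceil$. There is a set of $Kn$ prices with the following property. For either objective and every two-price, two-bit broker, some i.i.d. environment with independent valuations of densities at most $12n$ forces regret at least $cT/K$ against this set.

Taking $n=\lfloor M/12\rfloor$ gives the lower bounds in Theorem 2(a,b). Taking $n=\lfloor\sqrt N\rfloor$ gives the lower bound in Theorem 1(a), since $Kn\le N$ for $N\ge\max\{T,N_0\}$.

*Proof.* **Instances.** Let $w=1/640$, $h=w/K$ and $u_j=2/5+jh$. On $[u_0,u_K]$ define
$$F^\circ(p)=\tfrac12e^{10(p-u_0)},\qquad H^\circ(p)=\tfrac12e^{-10(p-u_0)}.$$
Both take values in $[0.49,0.51]$. Write $F_j=F^\circ(u_j)$ and $H_j=H^\circ(u_j)$. Consecutive values differ by at most $6h$, and $F_j-F_{j-1}\ge5h$.

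Split each *region* $(u_{j-1},u_j)$ into $n$ equal slots. Choose one *hidden slot* per region, independently and uniformly. The null instance is as follows.

- The seller has mass $F_0$ on $[1/5,2/5]$, mass $F_j-F_{j-1}$ on the right half of hidden slot $j$ for each $j$, and the rest on $[4/5,1]$.
- The buyer has mass $H_K$ on $[u_K,u_K+1/5]$, mass $H_{j-1}-H_j$ on the left half of hidden slot $j$ for each $j$, and the rest on $[0,1/5]$.

Each mass is spread uniformly, so the densities are at most $12n$. Instance $j$ exchanges the two halves of hidden slot $j$. Let $\mathbb P_0$ and $\mathbb P_j$ be the resulting laws of the interaction, including the hidden slots and the broker's random seed. The comparison prices are the $Kn$ slot midpoints.

**Rewards.** In every instance, $u_i$ has expected volume $F_iH_i=1/4$. Comparing the true distribution functions with $F^\circ$ and $H^\circ$ gives
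$$|\alpha(u_i)-F_i/10|\le6hw,\qquad|\beta(u_i)-H_i/10|\le6hw.$$
By (4), the expected gain at $u_i$ is within $7hw$ of $1/20$. So for either objective, the expected rewards of the $u_i$ differ by at most $h/16$.

Say that $p'$ *dominates* $p$ if almost surely every trade at $p$ is also a trade at $p'$. Prices below $u_0$ are dominated by $u_0$, and prices above $u_K$ by $u_K$. In region $i$, a price to the left of the seller mass is dominated by $u_{i-1}$, and a price to the right of the buyer mass by $u_i$. In instance $j$, this covers every price outside hidden slot $j$.

The midpoint of that slot dominates the rest of the slot, and it dominates $u_{j-1}$. Compared with $u_{j-1}$, it also matches the slot's sellers with the buyers above $u_K$. This adds expected reward at least $5h\cdot0.49\cdot0.1>h/8$. Hence the midpoint is optimal, and each round with seller price outside region $j$ costs at least $h/16$.

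**Information.** Let $N_j$ count the rounds in which either price lies in region $j$. Put $m=16T/K\le T/2$. Since $\sum_jN_j\le2T$, we can fix $j$ with $\mathbb P_0(N_j>m)\le1/8$. Stop the interaction just before a round that would make this count exceed $m$.

Let $\mathbb Q$ be defined like $\mathbb P_0$, except that a seller price $p$ or buyer price $q$ in region $j$ is accepted with probability $F^\circ(p)$ or $H^\circ(q)$, respectively. Under $\mathbb Q$, the prices are independent of hidden slot $j$. If $A\le m$ counts the rounds before stopping with a price in that slot, then
$$\mathbb E_{\mathbb Q}A^2\le m\,\mathbb E_{\mathbb Q}A\le2m^2/n.$$

Under each of $\mathbb P_0,\mathbb P_j,\mathbb Q$, the two bits in a round are conditionally independent. Their means agree for prices outside region $j$. Inside it, the means lie in $[0.49,0.51]$ and differ by at most $6h$, so each bit has $\chi^2$-divergence at most $150h^2$. Our choice of $K$ gives $300h^2m\le10^{-6}\ln n$. Consequently, for the stopped interaction,
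$$\mathbb E_{\mathbb Q}(d\mathbb P_0/d\mathbb Q)^2\le e^{300h^2m}\le\sqrt n.$$
By Cauchy–Schwarz, $\mathbb E_0A\le\sqrt2\,mn^{-1/4}$.

The feedback laws under $\mathbb P_0$ and $\mathbb P_j$ differ only inside the hidden slot. The chain rule gives
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_j)\le300h^2\,\mathbb E_0A\le\sqrt2\cdot10^{-6}\,n^{-1/4}\ln n\le\tfrac18.$$
The event $\{N_j>m\}$ is determined by the stopped interaction. Pinsker's inequality therefore gives $\mathbb P_j(N_j\le m)\ge1/2$. Averaged over the hidden slots, the regret in instance $j$ is at least
$$\frac h{16}\,\mathbb E_j(T-N_j)\ge\frac{hT}{64}.\qquad\blacksquare$$

## 5. The $T^{3/4}$ lower bounds

As in [3], we make informative prices costly. Random contexts, as used for bandits with expert advice in [14], supply the factor $\ln^{1/4}N$.

### 5.1 A family of distributions

Split an interval $W\subseteq[0.5,0.6]$ into $K$ equal blocks, and let $y$ be uniform on $W$. Let $\varphi_k$ equal $+1$ on the two outer quarters of block $k$, $-1$ on its middle half, and 0 elsewhere. Put
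$$\Phi_k(p)=\mathbb E[\varphi_k(y)\mathbf 1\{y\le p\}].$$
This function vanishes outside block $k$. Its extreme values $\pm1/(4K)$ occur at the block's first and third quartiles, which we call $p_{k,+1}$ and $p_{k,-1}$.

For $s\in\{-1,0,1\}$, let $\mu_{k,s}$ be the equal mixture of the following three laws.

1. $S=y$. With probability $(1+s\varphi_k(y))/2$, $B$ is uniform on $[0.8,0.9]$. Otherwise it is uniform on $[0.7,0.8]$.
2. $B=y$, and $S$ is uniform on $[2y-0.85,\,2y-0.75]$.
3. $S$ is uniform on $[0.05,0.1]\cup[0.95,1]$. Independently, $B$ is uniform on $[0,0.05]\cup[0.65,0.7]\cup[0.9,0.95]$.

The joint density is at most $4/|W|$. The null law $\mu_0=\mu_{k,0}$ does not depend on $k$.

**Rewards.** Given $y$, the mean of $B-S$ is $0.8-y+s\varphi_k(y)/20$ in the first component and $0.8-y$ in the second. At a price $p\in W$, the first trades when $y\le p$ and the second when $y\ge p$. The third contributes a constant. So the expected gain is
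$$c_W+s\,\Phi_k(p)/60,$$
where $c_W$ depends only on $W$. Prices outside $W$ are dominated by an endpoint of $W$. For $s=\pm1$, the best price is $p_{k,s}$, which earns $c_W+\Delta$ with $\Delta=1/(240K)$.

Call a round *costly* if $P_t\in W$ and $Q_t\ge0.7$. Such a round forgoes the trades with $S\le0.1$ and $B\in[0.65,0.7)$. These are worth at least $0.55/18>1/40$.

**Feedback.** The marginals of $\mu_{k,s}$ do not depend on $s$. Relative to $\mu_0$, the probability $\mathbb P(S\le p,B\ge q)$ changes by $s\Phi_k(p)\tau(q)/6$, where $\tau(q)\in[0,1]$ vanishes outside $(0.7,0.9)$. For $p\in W$ and $q\in(0.7,0.9)$, the third component gives each of the four feedback outcomes probability at least $1/18$.

Hence the one-round likelihood ratio against $\mu_0$ has the form $1+s\xi$. Here $\xi$ does not depend on $s$, has mean zero under $\mu_0$, and satisfies $|\xi|\le1/K$. It vanishes unless the round is costly and the seller price lies in block $k$.

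**Lemma 8.** Let $k$ be uniform, and draw the valuations in round $t$ from $\mu_{k,s_t}$. In both cases below, every two-price, two-bit broker has expected total gain at most $T(c_W+\Delta/4)$, for every $T\ge1$.

- (i) $s_t=1$ and $K=\lceil200T^{1/4}\rceil$.
- (ii) The contexts are i.i.d. uniform on $\{\pm1\}^n$, where $n\ge\max\{3,T^{2/3}\}$. A coordinate $z$ is chosen uniformly, $s_t=x_{t,z}$, and $K=\lceil200\max\{1,(T/\ln n)^{1/4}\}\rceil$.

*Proof.* Let $N_k$ count the seller prices in block $k$. The expected gain above $Tc_W$ is at most $\mathbb EX$, where
$$X=\Delta N_k-\tfrac1{40}\#\{\text{costly rounds}\}\le\Delta T.$$

Put $m=50T/K^2$. Stop just before a round that would bring the number of costly rounds above $T/K$; call this a stop of the first kind. Otherwise, stop just before a round that would bring the number of costly rounds in block $k$ above $m$; this is a stop of the second kind.

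Let $G$ be the event that there is no stop of the second kind and that at most $T/8$ seller prices fall in block $k$ before stopping. On $G$ we have $X\le\Delta T/8$, because a stop of the first kind implies $X\le0$.

Under the null law, the unstopped interaction is independent of $k$. Markov's inequality gives
$$\mathbb P_0(G^c)\le1/50+8/K\le0.06.$$
For fixed $k$, let $L$ be the likelihood ratio of the stopped interaction against the null law. It suffices to show $\mathrm{Var}_0L\le0.01$. The total variation distance is then at most $0.05$, so $\mathbb P(G^c)\le1/8$ and $\mathbb EX\le\Delta T/4$.

In case (i),
$$\mathrm{Var}_0L\le(1+K^{-2})^m-1\le e^{50T/K^4}-1\le0.01.$$

In case (ii), set $\xi_u=0$ after stopping, and define
$$L_{t,z}=\prod_{u\le t}(1+x_{u,z}\xi_u),\qquad L_t=\frac1n\sum_zL_{t,z}.$$
Then $L=L_T$ and $\mathbb E_0L_{t,z}^2\le e^{m/K^2}\le n^{0.01}$. The martingale $L_t$ has increments $\xi_tn^{-1}\sum_zL_{t-1,z}x_{t,z}$. We have $|\xi_t|\le1/K$, and the $x_{t,z}$ are fresh independent signs. Therefore
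$$\mathrm{Var}_0L\le\frac{T\,n^{0.01}}{K^2n}\le\frac{\sqrt{T\ln n}}{200^2\,n^{0.99}}\le\frac{\sqrt{\ln n}}{200^2\,n^{0.24}}\le0.01.\qquad\blacksquare$$

### 5.2 Completing Theorems 1(b) and 2(c)

For Theorem 1(b), use case (ii) with $n=\lceil N^{2/3}\rceil$ and the policies $\pi_{k,z}(x)=p_{k,x_z}$. There are $Kn\le N$ of them when $N\ge\max\{T,N_0\}$. The correct policy earns $c_W+\Delta$ per round. So for some fixed $(k,z)$, the regret is at least
$$\tfrac34\Delta T\ge c\min\{T,\ T^{3/4}(\ln N)^{1/4}\}.$$

For Theorem 2(c), split time as evenly as possible into
$$r=\min\Big\{T,\ 1+\Big\lfloor\frac{\ln(M/40)}{\ln(804T)}\Big\rfloor\Big\}$$
phases. Use case (i) in each phase, with a fresh $k$. Start with $W=[0.5,0.6]$. After each phase, replace $W$ by the interval $\{\Phi_k\ge1/(8K)\}$. This shrinks $W$ by a factor $4K\le804T$, so all joint densities are at most $M$.

A price in the final interval earns at least $c_W+\Delta/2$ per round in every phase. By Lemma 8, each phase contributes regret $\Omega((T/r)^{3/4})$. The total is $\Omega(T^{3/4}r^{1/4})$, as required. Some fixed sequence of blocks achieves at least this average. ∎

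## 6. Stationary brokerage: proof of Theorem 4

Let $F$ be the traders' distribution function and put $g=2F-1$. Then $g$ is nondecreasing and $2M$-Lipschitz, with $g(0)=-1$ and $g(1)=1$. As observed in [1], the expected volume at $p$ is $2F(p)(1-F(p))$, so
$$R_T=\tfrac12\sum_t\mathbb E\,g(P_t)^2.\tag{5}$$
The first trader's response to $p$ gives a sign $Y\in\{\pm1\}$ with mean $g(p)$.

We use binary search with backtracking [15], so each sign test needs only constant confidence. The difficulty is that the size of $g(p)$ is unknown. Our test remembers the last scale it found for each sign, and it pays only for changes of scale.

### 6.1 A sign test with memory

Maintain two integer *hints* $h_+,h_-\ge1$, initially 1. To test $p$, post it repeatedly and track
$$W_{\sigma,k}(n)=\prod_{s\le n}(1+\sigma2^{-k}Y_s),\qquad\sigma\in\{\pm\},\ k\ge1.$$
Stop as soon as some $(\sigma,k)$ satisfies
$$\ln W_{\sigma,k}(n)\ge20(1+|k-h_\sigma|).$$
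Return $\sigma$ and set $h_\sigma\leftarrow k$. Since $\ln(1+u)\le u$, stopping with index $k$ implies
$$2^k\le\Big|\sum_{s\le n}Y_s\Big|\le n.\tag{6}$$

When $g(p)\ne0$, define the *scale* $\kappa(p)\ge1$ to be the integer with $|g(p)|/4<2^{-\kappa(p)}\le|g(p)|/2$.

**Lemma 9.** Suppose $g=g(p)$ is nonzero, with sign $\sigma$ and scale $\kappa$. Let $r=|h_\sigma-\kappa|$, let $n$ be the duration of the test, and let primes denote the updated hints. Then:

- (a) $g^2\,\mathbb En\le170(1+r)$.
- (b) The answer is wrong with probability at most $0.01$, and $\mathbb E|h'_{-\sigma}-h_{-\sigma}|\le1$.
- (c) $\mathbb E|h'_\sigma-\kappa|\le r/2+C$.

Moreover, whenever $|g(p)|\le1/T$, the test lasts more than $T$ rounds with probability at least $0.99$.

*Proof.* (a) Put $\lambda=2^{-\kappa}$. The random walk $\ln W_{\sigma,\kappa}$ has increments at most $1/2$. Its drift is at least $\lambda|g|-\lambda^2\ge g^2/8$. Apply Wald's identity to its first passage above $20(1+r)$.

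(b) Each $W_{-\sigma,k}$ is a nonnegative supermartingale. By Ville's inequality, the test stops with $(-\sigma,k)$ with probability at most $e^{-20(1+|k-h_{-\sigma}|)}$. Both claims follow by summing over $k$.

(c) Wrong answers leave $h_\sigma$ unchanged, and so contribute at most $0.01r$.

Next consider stopping with $(\sigma,k)$, where $k\le\kappa-5$. Then $2^{-k}\ge8|g|$. Since $\sqrt{1+u}\le1+u/2-u^2/16$ for $|u|\le1/2$, the process $\sqrt{W_{\sigma,k}}$ is a supermartingale. This outcome therefore has probability at most $e^{-10(1+|k-h_\sigma|)}$. As $|k-\kappa|\le r+|k-h_\sigma|$, these outcomes together contribute at most $0.01r+1$.

In the remaining case, (6) gives
$$|k-\kappa|\le4+\log_2\Big(1+|g|\,\Big|\sum_{s\le n}Y_s\Big|\Big).$$
Wald's second identity and (a) yield
$$|g|\,\mathbb E\Big|\sum_{s\le n}Y_s\Big|\le g^2\mathbb En+\sqrt{g^2\mathbb En}\le184(1+r).$$
By Jensen's inequality, this case contributes at most $4+\log_2(1+184(1+r))\le r/4+C$. This proves (c).

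For the last assertion, each $W_{\pm,k}(n)(1+1/(2T))^{-n}$ is a supermartingale. So the probability of stopping within $T$ rounds is at most $2\sqrt e\sum_{j\in\mathbb Z}e^{-20(1+|j|)}<0.01$. ∎

### 6.2 The search

Walk on the binary tree of dyadic intervals, starting from $[0,1]$. At $[a,b]$, test $a$, $b$ and the midpoint. If $a$ returns $+$ or $b$ returns $-$, move to the parent, or stay if at the root. Otherwise move to the left child if the midpoint returns $+$, and to the right child if it returns $-$.

Call $p$ *small* if $|g(p)|\le1/T$. Rounds at small prices cost at most $1/T$ in total. Every other price has scale at most $\log_2T+2$.

Let $v_i=[a_i,b_i]$, for $i=0,\dots,L$, be the path of noiseless binary search, stopped at the first node whose midpoint is small. Each $v_i$ contains a zero of $g$, so $L\le\lceil\log_2(MT)\rceil$.

Consider a node none of whose three test points is small. If its endpoints have opposite signs, its interior contains the midpoint of $v_L$, so it is a proper ancestor of $v_L$. Otherwise it is not an ancestor. In either case three correct answers move the walk one edge towards $v_L$. This happens with probability at least $0.9$.

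**After the first visit to $v_L$.** Kill the process when a test lasts more than $T$ rounds. Consider one plus the distance to $v_L$, set to zero upon killing. By Lemma 9, each step decreases this quantity by at least 1 with probability at least $0.9$, and otherwise increases it by at most 1. So the expected number of further steps is at most $1/0.8$.

By (6), the hints are at most $\log_2T$ during the first $T$ rounds. Lemma 9(a) now bounds the regret of this stage by $O(\ln T)$.

**Before the first visit to $v_L$.** No small price is tested in this stage, because all tested prices lie outside $(a_L,b_L)$. We bound its regret without imposing a horizon.

For $i<L$, let *cluster $i$* be the subtree of $v_i$ with the subtree of $v_{i+1}$ removed. Let cluster $L$ be $\{v_L\}$. Fix $i<L$ and define
$$\phi(v)=\begin{cases}1&\text{if $v$ is outside the subtree of $v_i$},\\ 1+\mathrm{dist}(v,v_i)&\text{if $v$ is in cluster $i$},\\ 2^{i-j}&\text{if $v$ is in cluster $j>i$}.\end{cases}$$

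Within cluster $i$, the drift of $\phi$ is at most $-0.9/2+0.1=-0.35$. At $v_j$ with $i<j<L$, the potential halves with probability at least $0.9$ and otherwise at most doubles. Steps from all other nodes leave it unchanged. Since $\phi$ starts at 1, the expected number of steps in cluster $i$ is less than 3. The expected total number of tests is therefore at most $9L$.

Call a test *positive* if its price has $g>0$. Let $\kappa_1,\kappa_2,\dots$ be the scales of the successive positive tests, and put $\kappa_0=1$. The numbers $k_i=\kappa(b_i)$ are nondecreasing, with $k_0=1$ and $k_L\le\log_2T+2$.

A positive test in cluster $i$ has its price in $[b_{i+1},b_i]$, and hence its scale in $[k_i,k_{i+1}]$. Consecutive positive tests occur in equal or adjacent clusters, because the walk enters cluster $i$ at $v_i$ and tests $b_i$ there. With indices clipped to $[0,L]$, it follows that
$$\mathbb E\sum_s|\kappa_s-\kappa_{s-1}|\le9\sum_{i<L}(k_{i+2}-k_{i-1})\le27k_L=O(\ln T).\tag{7}$$

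Let $r_s=|h_+-\kappa_s|$ just before the $s$-th positive test. Let $\rho\ge0$ be the distance from $h_+$ to the scale of the most recent positive test; initially $\rho=0$. By Lemma 9(c), the $s$-th positive test changes $\rho$ in expectation by at most
$$-r_s/2+|\kappa_s-\kappa_{s-1}|+C.$$
By Lemma 9(b), any other test increases $\rho$ by at most 1 in expectation. Summing these drifts and using (7) gives
$$\mathbb E\sum_sr_s=O(L+\ln T).$$
By Lemma 9(a), the positive tests cost $O(L+\ln T)$ in total. Negative tests are symmetric. Thus $R_T=O(\ln(MT))$. ∎

## 7. Contextual brokerage: proof of Theorem 5

Now let $F$ be the distribution function of the noise, and again put $g=2F-1$. The first trader's response $Y_t\in\{\pm1\}$ has conditional mean $g_t=g(P_t-f(x_t))$. As in (5), the regret is $\frac12\sum_t\mathbb Eg_t^2$.

**Upper bound.** We use a mass-preserving multiplicative update, in the spirit of the density updates of [16].

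Let $k=\lceil\log_2T\rceil$. Take the grid of spacing $1/\lceil MT\rceil$ on $[-1,1]$. Let $\Psi$ consist of the nondecreasing functions that vanish at 0, take values in $\{0,\pm2^{-1},\dots,\pm2^{-k}\}$ on the grid, and are linear between grid points. Such a function is described by $2k$ grid thresholds, so $\ln|\Psi|=O(\ln T\ln(MT))$.

A *hypothesis* $h$ is a pair $(f_h,\psi_h)$, with $f_h$ in a minimal $1/(MT)$-cover of $\Pi$ and $\psi_h\in\Psi$. Start with uniform weights $w_h$ on the set $\mathcal H$ of hypotheses. In round $t$, post a price $P_t$ satisfying
$$\sum_hw_h\,\psi_h(P_t-f_h(x_t))=0.$$
Such a price exists because the left side is continuous in the price, nonpositive at 0 and nonnegative at 1. Then update
$$w_h\leftarrow w_h\big(1+Y_t\,\psi_h(P_t-f_h(x_t))\big).$$
By the choice of $P_t$, the total weight remains 1.

Consider the hypothesis in which $f_h$ approximates $f$ and $\psi_h$ rounds $g/2$ towards zero on the grid. Write $\lambda_t=\psi_h(P_t-f_h(x_t))$. The rounding error at a grid point $v$ is at most $|g(v)|/4+1/T$. The grid points that determine $\lambda_t$ lie within $2/(MT)$ of $P_t-f(x_t)$. Hence
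$$|\lambda_t-g_t/2|\le|g_t|/4+4/T.$$
The conditional expected increase of $\ln w_h$ is therefore at least
$$\lambda_tg_t-\lambda_t^2=\frac{g_t^2}4-\Big(\lambda_t-\frac{g_t}2\Big)^2\ge\frac{g_t^2}8-\frac{32}{T^2}.$$
The total increase of $\ln w_h$ is at most $\ln|\mathcal H|$. So the regret is at most $4\ln|\mathcal H|+128/T$.

**Lower bound.** Present each basis vector for $n$ consecutive rounds. Let the coordinates $\theta_i$ of the parameter be independent and uniform on $[1/4,3/4]$. Let the noise be uniform on $[-1/(2M),1/(2M)]$.

Fix block $i$ and let $R$ be its expected regret. Let $\mathbb Q$ replace the feedback in this block by fair coins. Each bit has divergence at most $g_t^2$, so up to the end of the block, $\mathrm{KL}(\mathbb P\|\mathbb Q)\le4R$.

Put $a=\sqrt{\ln(Mn)/n}\le1$. Let $E$ be the event that the price in a uniformly chosen round of the block is within $a/(2M)$ of $\theta_i$. Then $\mathbb Q(E)\le2a/M$.

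If $\mathbb P(E)\le1/2$, then $R\ge na^2/4=\ln(Mn)/4$. Otherwise, data processing gives
$$4R\ge\tfrac12\ln\frac M{2a}-\ln2=\tfrac12\ln\frac M{8a}\ge\tfrac18\ln(Mn),$$
where we used $M\ge64$ and $\ln u\le\sqrt u$. Summing over the $d$ blocks completes the proof. ∎

Taking $x_t=t$ and letting $\Pi$ consist of step functions gives regret $O((j+\ln T)\ln(MT))$ in a market whose value jumps at most $j$ times.

## 8. What remains open

The bounds in Theorem 2(c) differ by a factor of at most $O(\min\{\ln M,\ln T\}^{1/4})$. The linear bounds in Theorem 5 match for $\ln T\le d\le\sqrt T$, under the stated conditions, but leave a gap for smaller $d$. The contextual algorithms enumerate the policy class or a cover, so they are not computationally efficient for exponentially large classes.

## References

1. T. Cesari, R. Colomboni. Trading volume maximization with online learning. arXiv, 2024. Published as *An online learning theory of trading-volume maximization*, ICLR 2025.
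2. N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Bilateral trade: a regret minimization perspective. *Mathematics of Operations Research*, 2024. Preliminary version in EC 2021.
3. N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Regret analysis of bilateral trade with a smoothed adversary. *JMLR*, 2024. Preliminary version in COLT 2023.
4. Y. Azar, A. Fiat, F. Fusco. An α-regret analysis of adversarial bilateral trade. *Artificial Intelligence*, 2024.
5. M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco. No-regret learning in bilateral trade via global budget balance. STOC 2024.
6. H. Chen, Y. Jin, P. Lu, C. Zhang. Tight regret bounds for fixed-price bilateral trade. arXiv:2504.04349.
7. S. Gaucher, M. Bernasconi, M. Castiglioni, A. Celli, V. Perchet. Feature-based online bilateral trade. ICLR 2025.
8. R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, M. Russo. Contextual online bilateral trade. arXiv:2602.12903.
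9. E. Coccia, M. Bernasconi, A. Celli. Nonparametric contextual online bilateral trade. arXiv:2602.12904.
10. F. Bachoc, T. Cesari, R. Colomboni. A parametric contextual online learning theory of brokerage. ICML 2025.
11. P. Okoroafor, V. Gupta, R. Kleinberg, E. Goh. Non-stochastic CDF estimation using threshold queries. SODA 2023.
12. N. Cesa-Bianchi, K. Eldowa, E. Esposito, J. Olkhovskaya. Improved regret bounds for bandits with expert advice. arXiv:2406.16802.
13. S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
14. S. Ito. On the minimax regret for contextual linear bandits and multi-armed bandits with expert advice. NeurIPS 2024.
15. U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM Journal on Computing*, 1994.
16. R. Paes Leme, C. Podimata, J. Schneider. Corruption-robust contextual search through density updates. COLT 2022.
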